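\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}

\title{Orders of magnitude of edge-ordered saturation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bo\v skovi\'c and Keszegh found a class of edge-ordered graphs whose saturation and semisaturation functions are $\Omega(n\sqrt{\log n})$, and proved that every semisaturation function is $O(n\log n)$. We improve both bounds to $n\log n/\log\log n$, so that they meet.

For the saturation function in which the added edge gets the smallest label, we prove the upper bound $O(n\log n)$ for every edge-ordered graph. No general subquadratic bound was known. When every label is allowed, we prove the same bound under a structural condition.

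We also characterize the graphs with superlinear semisaturation function, and show that infinitely many orders of magnitude occur: for each $k\ge1$ there is a graph whose saturation function for the smallest label is $n(\log n)^{k/(k+1)+o(1)}$.
\end{abstract}

\section{Introduction}

A finite simple graph is \emph{edge-ordered} if its edges are linearly ordered, usually by distinct real labels $l(e)$. We write $e<f$ for $l(e)<l(f)$. Copies of an edge-ordered graph must preserve the order, and $H$ is \emph{$G$-free} if it has no copy of $G$. Forbidden graphs have at least one edge and no isolated vertices. The first and last edges of $G$ are $e_0$ and $e_{\max}$. Logarithms are binary, $n$ is large, and implied constants may depend on $G$.

\begin{defi}[\cite{BK}]
The semisaturation function $ssat_e(n,G)$ is the least number of edges of an $n$-vertex edge-ordered graph $H$ in which every missing edge, added with every possible label, creates a new copy of $G$. For $ssat_m(n,G)$ this is required only for a label below all others, and for $ssat_s(n,G)$ only for some label. Requiring also that $H$ is $G$-free gives the saturation functions $sat_e$, $sat_m$ and $sat_s$. In each case we call $H$ a \emph{host graph}.
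\end{defi}

Thus $sat_s\le sat_m\le sat_e$, the same holds for semisaturation, and each semisaturation function is at most the corresponding saturation function. The definitions extend in the usual way to families of forbidden graphs. Two configurations around an edge will be responsible for superlinear growth.

\begin{defi}
Let $e=ab$ be an edge of $G$ and put $W=N(a)\cap N(b)$. Let $E_a$ and $E_b$ be the sets of edges spanned by $N[a]\setminus\{b\}$ and by $N[b]\setminus\{a\}$, respectively.
\begin{itemize}
\item The edge $e$ has an \emph{inversion} if $av<aw$ and $bw<bv$ for some $v,w\in W$.
\item The edge $e$ has a \emph{crossing} if, possibly after exchanging $a$ and $b$, there are $v\in W$, $h\in E_b$ and $g\in E_a$ with $av<h\le g<bv$.
\end{itemize}
An edge with neither is \emph{tame}.
\end{defi}

\subsection{History}

Graph saturation goes back to Erd\H os, Hajnal and Moon~\cite{EHM}. Saturation functions are bounded or linear for graphs~\cite{KT}, for $0$-$1$ matrices~\cite{FK} and for vertex-ordered graphs~\cite{BKord}.

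Bo\v skovi\'c and Keszegh~\cite{BK} discovered that this fails for edge-ordered graphs. Their main theorem says that $ssat_m(n,G)=\Omega(n\sqrt{\log n})$ whenever $e_0$ has an inversion. Their basic example is the diamond $D_0$ with edges $ab<av<aw<bw<bv$, for which they proved $sat_e(n,D_0)=O(n\log n/\log\log n)$. They also showed that $ssat_e(n,G)=O(n\log n)$ for every $G$, asked whether this order is attained, and conjectured that $sat_e$ obeys the same bound. A general subquadratic bound was not known even for $sat_m$, the main object of their paper. They further asked whether the number of orders of magnitude is finite.

More recently~\cite{BKor}, the same authors classified the semisaturation functions of oriented graphs and found four orders of magnitude for their saturation functions. In that paper the superlinear edge-ordered case is still described as undetermined between the two bounds above.

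\subsection{Our results}

We first give the optimal form of the main theorem of~\cite{BK}. Under the same assumption, that $e_0$ has an inversion, we prove
\[ssat_m(n,G)\ge(1-o(1))\frac{n\log n}{\log\log n},\]
while for \emph{every} edge-ordered graph we prove
\[ssat_e(n,G)=O\left(\frac{n\log n}{\log\log n}\right).\]
In particular, no semisaturation function has order $n\log n$. These bounds also determine the order of $sat_e$ for almost all edge-orderings of a large complete graph, and the lower bound gives the asymptotic value of $sat_e(n,D_0)$.

Second, we show that $sat_m(n,G)=O(n\log n)$ for every $G$. This is the conjectured bound for the variants $sat_m$ and $sat_s$. We do not settle the conjecture for $sat_e$. We prove it for a class that contains every edge-ordering of a disjoint union of cliques, and we show that its analogue for finite families is false.

Finally, we show that $ssat_m(n,G)=O(n)$ if and only if $e_0$ is tame, and that $sat_m$ and $ssat_m$ take infinitely many orders of magnitude.

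\subsection{Table of results}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{3.9cm}|p{7.3cm}|p{2.4cm}|}
\hline
Graph & Bound & Reference\\ \hline
any $G$ & $sat_m=O(n\log n)$ & Theorem \ref{satm}\\ \hline
any $G$ & $ssat_e=O(n\log n/\log\log n)$ & Theorem \ref{ssat}\\ \hline
independent cuts have empty boundary & $sat_e=O(n\log n)$ & Theorem \ref{sate}\\ \hline
$e_0$ has an inversion & $ssat_m,\ ssat_e=\Theta(n\log n/\log\log n)$ & Corollary \ref{tight}\\ \hline
$D_0$ & $sat_m,\ sat_e=(1+o(1))n\log n/\log\log n$ & Corollary \ref{tight}\\ \hline
$e_0$ is not tame & $ssat_m=\Omega(n\sqrt{\log n/\log\log n})$ & Theorem \ref{char}\\ \hline
$e_0$ is tame & $ssat_m=O(n)$ & Theorem \ref{char}\\ \hline
$\Gamma_k$, $k\ge1$ & $sat_m,\ ssat_m=n(\log n)^{k/(k+1)+o(1)}$ & Theorem \ref{hier}\\ \hline
\end{tabular}
\end{center}

\section{General upper bounds}

\subsection{\texorpdfstring{$sat_m$}{sat m}}

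\begin{thm}\label{satm}
For every finite nonempty family $\mathcal F$ of edge-ordered graphs, we have $sat_m(n,\mathcal F)=O(n\log n)$.
\end{thm}

The host graph is built on $[n]$ from its largest edge downwards. An \emph{extension} of $H$ is obtained by adding edges that are smaller than all edges of $H$. An interval $X\subseteq[n]$ is \emph{homogeneous} in $H$ if it is independent and has the following property. For all $Y,Y'\subseteq X$ of equal size, the increasing bijection $Y\to Y'$, together with the identity outside $X$, is an isomorphism from $H-(X\setminus Y)$ to $H-(X\setminus Y')$. Subintervals of a homogeneous interval $X$ are homogeneous, and an extension by edges disjoint from $X$ keeps $X$ homogeneous.

The next lemma halves a homogeneous interval. Adding stars until we get stuck, and then bounding degrees, is an idea from the linear bounds of K\'aszonyi and Tuza~\cite{KT} and Pikhurko~\cite{Pik}.

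\begin{lem}\label{split}
There is a constant $C=C(\mathcal F)$ with the following property. Let $H$ be $\mathcal F$-free and let $X$ be homogeneous in $H$ with $|X|\ge C$. Then there are an $\mathcal F$-free extension $H'$ of $H$ by edges inside $X$, and disjoint intervals $X',X''\subseteq X$ of size at most $|X|/2$, such that
\begin{enumerate}
\item $X'$ and $X''$ are homogeneous in $H'$;
\item in every $\mathcal F$-free extension of $H'$, at most $C|X|$ edges lie inside $X$ but inside neither $X'$ nor $X''$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r$ be the largest number of vertices of a member of $\mathcal F$. Fix $F\in\mathcal F$, with vertex set $[k]$ and edges $a_1b_1>a_2b_2>\dots>a_mb_m$. Consider a partition of $X$ into consecutive intervals $X_1,\dots,X_k$, each of size at least $r$. To \emph{attach} a vertex $u$ to $X_j$ with sign $+$ (or $-$) means to add all edges from $u$ to $X_j$ below the existing edges, with labels increasing (or decreasing) along $X_j$.

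For a sequence of signs $\sigma=(\sigma_1,\dots,\sigma_i)$ with $i\le m$, we obtain $H_\sigma$ from $H$ as follows. For $j=1,\dots,i$ in turn, attach the vertices of $X_{a_j}$, from left to right, to $X_{b_j}$ with sign $\sigma_j$. Every part is homogeneous in $H_\sigma$. Moreover, whether $H_\sigma$ is $\mathcal F$-free does not depend on the partition. Indeed, a forbidden subgraph has at most $r$ vertices in each part, and increasing maps into the parts of another partition carry it to an isomorphic subgraph, as $X$ is homogeneous in $H$.

For the empty sequence $H_\sigma$ is $\mathcal F$-free, and for $i=m$ it contains $F$. Take a longest $\sigma$ for which $H_\sigma$ is $\mathcal F$-free, let $i<m$ be its length, and put $a=a_{i+1}$, $b=b_{i+1}$. Now fix the partition so that $|X_j|=r$ for $j\ne a,b$ and $|X_b|\le|X_a|\le|X_b|+1$.

Starting from $H_\sigma$, attach the vertices of $X_a$ to $X_b$ from left to right, each with any sign that keeps the graph $\mathcal F$-free. Stop at the first vertex $u$ for which neither sign works, and let $H'$ be the current graph. No sign $\tau$ is used $r$ times. Otherwise we could take a forbidden subgraph of $H_{(\sigma,\tau)}$ and move its vertices in $X_a$ increasingly to vertices attached with sign $\tau$, obtaining a forbidden subgraph of the current graph. Hence at most $2r-2$ vertices get attached, and $u$ exists if $C$ is large.

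Let $Z$ be the set of unattached vertices of $X_a$. Both $Z$ and $X_b$ are homogeneous in $H'$, and there is no edge between them. Let $X'$ be $Z$ without its last $r$ vertices, and let $X''=X_b$. These intervals have size at most $|X|/2$.

Suppose that in some extension of $H'$ a vertex $u'\in X'$ has more than $(r-1)^2$ neighbors in $X''$. By the Erd\H os--Szekeres theorem~\cite{ES}, there are $r$ of them along which the labels of the edges to $u'$ are monotone, say with sign $\tau$. These edges are below all edges of $H'$. Attaching $u$ with sign $\tau$ in $H'$ creates a forbidden subgraph, which must contain $u$. Move its vertices in $X''$ increasingly into these $r$ neighbors. Move its vertices in $Z$ increasingly within $Z$ so that $u$ goes to $u'$. This is possible because $u$ is the first vertex of $Z$ and $u'$ is followed by at least $r$ vertices of $Z$. By homogeneity, we get a forbidden subgraph of the extension.

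So an $\mathcal F$-free extension has at most $r^2|X|$ edges between $X'$ and $X''$. At most $(k+3)r$ vertices of $X$ are outside $X'\cup X''$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{satm}]
Start with the empty graph and the single interval $[n]$. While some current interval $X$ has size at least $C$, apply Lemma \ref{split} and replace $X$ by $X'$ and $X''$. The other current intervals stay homogeneous. Afterwards, add edges with minimal label for as long as the graph can be kept $\mathcal F$-free.

The result is a host graph, and it extends every intermediate graph. At most $Cn$ of its edges lie inside the final intervals. Every other edge is counted by Lemma \ref{split} at the smallest processed interval containing it. Each vertex is in at most $1+\log n$ processed intervals, so there are $O(n\log n)$ edges.
\end{proof}

\subsection{Semisaturation}

Let $e=ab$ be an edge of $G$. The graph $G-e$ keeps the vertices $a$ and $b$. We say that $H$ \emph{links} $x$ and $y$ \emph{through} $e$ if it contains a copy of $G-e$ in which $\{x,y\}$ corresponds to $\{a,b\}$. In a host graph for $ssat_m$ every non-edge is linked through $e_0$. For $ssat_e$ it is also linked through $e_{\max}$, and for $ssat_s$ it is linked through some edge.

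We will describe edge-orders by giving the edges \emph{keys} from an ordered set. Tuples and words are compared lexicographically, and ties are broken arbitrarily. For disjoint sets $X$ and $Y$, the \emph{blow-up} $B_e(X,Y)$ arises from $G-e$ by replacing $a$ with the set $X$ of twins and $b$ with the set $Y$ of twins. The original labels serve as keys. It links every vertex of $X$ with every vertex of $Y$.

\begin{defi}
An \emph{$e$-frame} is an edge-ordered graph on a disjoint union $V\cup A$, where $V$ is an independent set of size $n$, in which any two vertices $x,y\in V$ are linked through $e$ within $A\cup\{x,y\}$.
\end{defi}

\begin{lem}\label{frame}
Let $f(n)\ge n$, and call $e$ \emph{good} if there are $e$-frames with $|A|=O(\sqrt n)$ and $O(f(n))$ edges. If some edge is good, then $ssat_s(n,G)=O(f(n))$. If $e_0$ is good, then $ssat_m(n,G)=O(f(n))$. If $e_0$ and $e_{\max}$ are good, then $ssat_e(n,G)=O(f(n))$.
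\end{lem}

\begin{proof}
To an $e$-frame add $B_e(A,V)$, using $O(1)$ new vertices. Add all missing edges that lie inside $A$ or meet a new vertex, and delete vertices of $V$ until $n$ vertices remain. We added $O(n)$ edges, and every non-edge is now linked through $e$. This proves the first two statements.

For the third, take both frames on the same $V$ and let $A$ be the disjoint union of their other vertices. Add both blow-ups, place the frame and blow-up of $e_{\max}$ below those of $e_0$, and finish as before. Any label is above all edges of the first group or below all edges of the second.
\end{proof}

The $O(n\log n)$ construction of~\cite{BK} spends one new copy of $G-\{a,b\}$ on each binary digit of a vertex. We reuse the same vertices on many scales, so that $O(d)$ of them carry $\Omega(d\log d)$ digits. The nested labels are inspired by the construction for $D_0$ in~\cite{BK}.

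\begin{thm}\label{ssat}
For every edge $e$ of every $G$ there is an $e$-frame with $|A|=O(\log n/\log\log n)$. Its underlying graph has a homomorphism to the contraction $G/e$ that sends $V$ to the contracted vertex. Consequently,
\[ssat_e(n,G)=O\left(\frac{n\log n}{\log\log n}\right).\]
\end{thm}

\begin{proof}
Let $e=ab$, $k=|W|$ and $R=V(G)\setminus(W\cup\{a,b\})$, and label $G$ by $[m]$. If $k=0$, take one copy of $G-\{a,b\}$ and join each vertex of $V$ to the neighbors of $a$ and of $b$ in it, with the original labels as keys. From now on $k\ge1$, so $m\ge3$.

Let $d$ be large, and put $h=\lfloor\log d/(4k^2\log m)\rfloor$ and $s=\lceil\sqrt d\rceil$. A \emph{cell} is a word over $[m]$ of length less than $h$. The number $Q$ of cells satisfies $Q\le m^h\le d^{1/(4k^2)}$.

\emph{A coloring.} We color the pairs of $[d]$ by cells so that, for every cell $\omega$, every $s$-subset of $[d]$ contains $k$ elements all of whose pairs have color $\omega$. For $k=1$ any coloring works. For $k\ge2$, color uniformly at random. By Tur\'an's theorem, a maximal family of edge-disjoint $k$-cliques in an $s$-set has $\Omega(s^2)$ members. Each has color $\omega$ with probability at least $d^{-1/8}$, independently. So a given set and cell fail with probability $\exp(-\Omega(d^{7/8}))$. There are at most $Qd^s=\exp(O(\sqrt d\log d))$ such choices, hence a suitable coloring $c$ exists.

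\emph{Addresses.} Put $t=\lfloor d/(2k)\rfloor$. Since $ht=\Omega(d\log d)$, we can choose $d=O(\log n/\log\log n)$ so that the vertices of $V$ get distinct codes, each consisting of $h$ blocks of $t$ bits.

For a fixed $x\in V$, every $i\in[d]$ receives an \emph{address}, which starts as the empty word and grows by one letter in each of $h$ rounds. A \emph{switch} is a family $(i_v)_{v\in W}$ of distinct elements of $[d]$ that have the same current address $\omega$ and all of whose pairs have color $\omega$. At the start of a round all addresses are cells. A maximal collection of disjoint switches therefore misses fewer than $Qs\le d/2$ elements. Choose a list of $t$ disjoint switches by a fixed rule that depends only on the current addresses, and match them with the next $t$ bits of the code of $x$. In a switch with bit $0$, append $l(av)$ to the address of $i_v$ for each $v\in W$. In a switch with bit $1$, append $l(bv)$. Append $1$ to all other addresses.

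\emph{The frame.} The set $A$ consists of the pairs $(i,v)$ with $i\in[d]$, $v\in W$, and the pairs $(\omega,r)$ with $\omega$ a cell and $r\in R$. The edges are the following.
\begin{itemize}
\item Each $x\in V$ is joined to each $(i,v)$. The key is the final address of $i$ for $x$.
\item If $vw\in E(G)$ and $i\ne j$, then $(i,v)$ is joined to $(j,w)$. The key is the word $c(ij)$ followed by $l(vw)$.
\item For each edge $ru$ of $G$ with $r\in R$, the vertex $(\omega,r)$ is joined to $(\omega,u)$ if $u\in R$, to all $(i,u)$ if $u\in W$, and to all of $V$ if $u\in\{a,b\}$. The key is $\omega$ followed by $l(ru)$.
\end{itemize}
No vertex of $R$ is adjacent to both $a$ and $b$, so no edge gets two keys. We have $|A|=O(d)$, and the second coordinates give the required homomorphism.

Let $x,y\in V$ be distinct, and consider the first round in which their bits differ. Both use the same list of switches in this round. Take a switch $(i_v)$, with address $\omega$, at which $x$ has bit $0$ and $y$ has bit $1$, exchanging $x$ and $y$ if necessary. Map $a$ to $x$, $b$ to $y$, each $v\in W$ to $(i_v,v)$ and each $r\in R$ to $(\omega,r)$. The image of every edge $f$ of $G-e$ has a key that begins with $\omega$ followed by $l(f)$. So this is a copy of $G-e$, and we have a frame. The bound on $ssat_e$ follows from Lemma \ref{frame}.
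\end{proof}

An edge $e$ is \emph{color-critical} if $\chi(G-e)<\chi(G)$.

\begin{cor}\label{crit}
If $e_0$ is color-critical, then $sat_m(n,G)=O(n\log n/\log\log n)$. If $e_{\max}$ is also color-critical, then the same bound holds for $sat_e(n,G)$.
\end{cor}

\begin{proof}
If $e$ is color-critical, its ends have the same color in any $(\chi(G)-1)$-coloring of $G-e$. So the frame of Theorem \ref{ssat} has a $(\chi(G)-1)$-coloring in which $V$ is monochromatic. Take the $e_0$-frame, and for the second statement add the $e_{\max}$-frame below it on the same $V$. This graph is $G$-free. Delete vertices of $V$ until $n$ vertices remain, and add edges greedily until we get a host graph. No edge is added inside $V$.
\end{proof}

\subsection{\texorpdfstring{$sat_e$}{sat e}}

A \emph{cut} of $G$ splits the edge-order into a nonempty initial and a nonempty final segment. Its \emph{boundary} is the set of vertices that meet both segments. The cut is \emph{independent} if its boundary spans no edge of $G$. We call $G$ \emph{prime} if it has no independent cut.

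\begin{lem}\label{blow}
If $G$ is prime and $e\in\{e_0,e_{\max}\}$, then $B_e(X,Y)$ is $G$-free.
\end{lem}

\begin{proof}
We may assume that $G$ has at least two edges and, by symmetry, that $e=e_0=ab$. A copy of $G$ in the blow-up gives a homomorphism $\varphi\colon G\to G-ab$ that is weakly increasing on edges, and under which every vertex other than $a$ and $b$ has at most one preimage. Each image $G_i=\varphi^i(G)$ is prime, since an independent cut of $G_i$ pulls back to one of $G$. The graphs $G_i$ decrease to a graph $G_\infty$, which is induced by the periodic vertices of $\varphi$. The map $\varphi$ permutes the edges of $G_\infty$ monotonically, so it fixes each of them.

As $ab$ is not in the image of $\varphi$, one of its ends, say $a$, is not periodic. Let $p$ be minimal with $\varphi^p(a)$ periodic. This vertex has both a periodic and a non-periodic preimage, so it is $b$. Put $r=\varphi^p(b)$. Then $br=\varphi^p(ab)$ is the first edge of $G_\infty$. This edge is fixed but $b$ is not, so $\varphi$ swaps $b$ and $r$. No other edge at $b$ or $r$ can be fixed, so $br$ is isolated in $G_\infty$. By primality, it is the only edge of $G_\infty$.

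Take the last $G_i$ with at least two edges. All its edges are mapped to $br$. Since $r\notin\{a,b\}$, the only preimage of $r$ is $b$. Hence $G_i$ is a star centered at $b$, which is not prime, a contradiction.
\end{proof}

\begin{thm}\label{sate}
If every independent cut of $G$ has empty boundary, then $sat_e(n,G)=O(n\log n)$.
\end{thm}

\begin{proof}
Splitting at all independent cuts writes $G$ as a vertex-disjoint union of prime graphs $P_1<\dots<P_s$. Take $\lceil\log n\rceil$ bipartitions $(X_i,Y_i)$ of an $n$-set $V$ that separate all pairs, as in~\cite{BK}.

For each $j$, take the blow-ups of $P_j$ at its last edge and at its first edge, on every pair $(X_i,Y_i)$. All blow-ups are disjoint outside $V$. Let $R_j$ be the union of those of $P_j$, ordered so that each blow-up is an interval and those for the last edge come first. An edge added inside $V$ with any label creates a copy of $P_j$ in $R_j$. A copy of $P_j$ in $R_j$ that used two blow-ups would have a cut with boundary in the independent set $V$. So $R_j$ is $P_j$-free by Lemma \ref{blow}.

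On new vertices take copies $P_j^+$ (for $j<s$) and $P_j^-$ (for $j>1$) of $P_j$. They are disjoint, except that $P_j^+$ and $P_{j+1}^-$ share one vertex. Let $H$ be the union of the pieces
\[R_1<P_1^+<P_2^-<R_2<P_2^+<\dots<P_s^-<R_s.\]
The vertices that belong to several pieces form an independent set, so any copy of a prime graph lies in one piece.

Suppose that $H$ contains $G$. We show by induction that the image of $P_j$ comes after $R_j$, which is absurd for $j=s$. For $j=1$ this holds as $R_1$ is $P_1$-free. Assume it for some $j<s$. The image of $P_{j+1}$ is not in $P_j^+$, since the image of $P_j$ either fills this piece or comes after it. If it were in $P_{j+1}^-$, it would fill that piece, and the image of $P_j$ would be $P_j^+$. This is impossible, as these pieces intersect. It is not in $R_{j+1}$ either, which completes the induction.

Now add an edge inside $V$ with any label. Let $j$ be the largest index such that it is above all of $P_{j-1}^+$, or $j=1$ if there is none. If $j<s$, the edge is below $P_{j+1}^-$. The copy of $P_j$ that it creates in $R_j$, together with $P_1^+,\dots,P_{j-1}^+$ and $P_{j+1}^-,\dots,P_s^-$, is a copy of $G$. Only $O(\log n)$ vertices lie outside $V$. So we can delete vertices of $V$ until $n$ vertices remain and complete greedily to a host graph with $O(n\log n)$ edges.
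\end{proof}

A cut that separates two edges of a triangle is not independent. Thus Theorem \ref{sate} covers every edge-ordering of a graph in which any two edges of a component are connected by a chain of triangles, consecutive ones sharing an edge. Unlike Theorem \ref{satm}, a general bound for $sat_e$ cannot hold for families.

\begin{claim}\label{family}
There is a finite family $\mathcal L$ with $sat_e(n,\mathcal L)=\binom n2$.
\end{claim}

\begin{proof}
Say that an end $u$ of an edge $f$ \emph{owns} $f$ if there are no edges $f<g<g'$ with $u\notin g$ and $u\in g'$. Let $\mathcal L$ consist of the graphs with at most five edges in which some edge has no owner. A graph is $\mathcal L$-free exactly when every edge has an owner. This holds if and only if the vertices can be listed so that the edges are sorted by their earlier end. Indeed, such a list is obtained by repeatedly deleting an owner of the first edge, and conversely the earlier end is an owner. Any missing edge can be inserted so that the edges stay sorted. Hence all host graphs are complete.
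\end{proof}

\section{Unbounded saturation functions}

\subsection{Superlinear saturation functions}

The lower bound of~\cite{BK} treats each pair of neighbors of a vertex as a separate bipartition and applies the covering theorem of Katona and Szemer\'edi~\cite{KS}. But these comparisons all come from one linear order. We exploit this with a random permutation, in the manner of Lubell~\cite{Lub}.

\begin{thm}\label{inv}
Suppose that every non-edge of an $n$-vertex graph $H$ is linked through an edge of $G$ that has an inversion. Then $H$ has at least $(1-o(1))n\log n/\log\log n$ edges.
\end{thm}

\begin{proof}
We may assume that $H$ has at most $n\log n$ edges. Call a vertex \emph{heavy} if its degree exceeds $\Delta=\log^2n$, and \emph{light} otherwise. There are $o(n)$ heavy vertices. Let $d(x)$ be the number of heavy neighbors of $x$.

Order the heavy vertices uniformly at random. Call a light vertex $x$ \emph{sorted} if the labels of its edges to heavy vertices increase along this order. This has probability $1/d(x)!$. Two non-adjacent vertices order some two common neighbors in opposite ways, and if both are sorted, one of these neighbors is light. Thus any two sorted vertices are adjacent or have a light common neighbor. So there are always at most $1+\Delta+\Delta^2$ sorted vertices, and
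\[\sum_{x\text{ light}}\frac1{d(x)!}\le3\log^4n.\]
Let $d$ be the largest integer with $d!\le n/\log^5n$, so that $d=(1+o(1))\log n/\log\log n$. At most $3n/\log n$ light vertices have $d(x)\le d$. Hence at least $(1-o(1))nd$ edges join light vertices to heavy ones.
\end{proof}

\begin{cor}\label{tight}
If $e_0$ has an inversion, then $ssat_m(n,G)$ and $ssat_e(n,G)$ are $\Theta(n\log n/\log\log n)$. So is $sat_m(n,G)$ if in addition $e_0$ is color-critical, and so is $sat_e(n,G)$ if in addition $G$ is complete. Moreover, both $sat_m(n,D_0)$ and $sat_e(n,D_0)$ equal $(1+o(1))n\log n/\log\log n$.
\end{cor}

\begin{proof}
Combine Theorems \ref{inv} and \ref{ssat} with Corollary \ref{crit}. For $D_0$, the host graph for $sat_e$ constructed in~\cite{BK} has at most $(k+2)n+\binom{k+2}2$ edges, where $k$ is minimal with $k!\ge n$.
\end{proof}

In a random edge-ordering of $K_r$, the edge $e_0$ has an inversion with probability $1-1/(r-2)!$. So this is the typical behavior of complete graphs. Next we show that a crossing also forces superlinear growth.

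\begin{lem}\label{cross}
Suppose that every non-edge of an $n$-vertex graph $H$ is linked through an edge of $G$ that is not tame. Then $H$ has $\Omega(n\sqrt{\log n/\log\log n})$ edges.
\end{lem}

\begin{proof}
Put $d=\lceil4|E(H)|/n\rceil$. We may assume $d\le\log n$. The set $U$ of vertices of degree at most $d$ has size at least $n/2$. Label $H$ by integers in $[0,2^L)$, where $L=\lceil2\log n\rceil$, and consider the dyadic subintervals $[i2^j,(i+1)2^j)$ with $0\le j\le L$.

For $x\in U$ let $S_x$ be the set of labels of the edges spanned by $N[x]$, so $|S_x|\le d^2$. Form a list $T_x$ as follows. First write the neighbors $v$ of $x$ in increasing order of $l(xv)$. Then write the dyadic intervals both halves of which meet $S_x$. There are fewer than $d^2$ of these, so the list has length at most $s=d+d^2$. Let $M_x$ consist of the neighbors of $x$ and all dyadic intervals that meet $S_x$. It contains $T_x$ and has size at most $K=d+d^2(L+1)$.

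The \emph{type} of $x$ records its degree, the length of $T_x$, and, for each position occupied by an interval, the positions of the neighbors $v$ with $l(xv)$ in the lower half of that interval. The latter positions are consecutive, so there are $(d+1)^{O(d^2)}$ types.

Independently give each vertex and each dyadic interval a random value. Each $i\in[s]$ has probability $1/(2sK)$, and otherwise the value is $0$. Select $x\in U$ if the $i$-th entry of $T_x$ has value $i$ for all $i$, and all other members of $M_x$ have value $0$. This has probability at least $\frac12(2sK)^{-s}$. If $x$ and $y$ are selected, then any entry of $T_x$ that belongs to $M_y$ appears in $T_y$ at the same position.

We claim that two selected vertices $x,y$ of the same type are adjacent. Suppose not. They order their common neighbors in the same way, so the edge through which they are linked has a crossing. After possibly exchanging $x$ and $y$, there are a common neighbor $v$ and labels $h\in S_y$, $g\in S_x$ with
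\[l(xv)<h\le g<l(yv).\]
Let $I$ be the smallest dyadic interval containing $l(xv)$ and $g$. Then $I\in T_x$, and $I\in M_y$ because $h\in I$. So both $I$ and $v$ have the same positions in the two lists. As the types agree and $l(xv)$ is in the lower half of $I$, so is $l(yv)$. But $g$ is in the upper half, a contradiction.

Thus at most $d+1$ vertices of each type are selected, and $\frac n4(2sK)^{-s}\le(d+1)^{O(d^2)}$. This gives $\log n=O(d^2\log\log n)$, as required.
\end{proof}

\subsection{Linear semisaturation functions}

There is no further obstruction to a linear bound.

\begin{thm}\label{char}
We have $ssat_m(n,G)=O(n)$ if $e_0$ is tame, $ssat_e(n,G)=O(n)$ if $e_0$ and $e_{\max}$ are tame, and $ssat_s(n,G)=O(n)$ if some edge is tame. In each case, if the condition fails, then the function is $\Omega(n\sqrt{\log n/\log\log n})$.
\end{thm}

\begin{proof}
The lower bounds follow from Lemma \ref{cross}. By Lemma \ref{frame}, it remains to find, for a tame edge $e=ab$, a frame with $|A|=O(\sqrt n)$ and $O(n)$ edges.

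For $v\in W$ let $J_v$ be the closed real interval between $l(av)$ and $l(bv)$. Its sign is $+1$ if $av<bv$, and $-1$ otherwise. A \emph{zone} is a component of $\bigcup_vJ_v$. Two intersecting intervals of opposite signs give an inversion, so each zone has a sign.

A positive zone contains no edges $h\in E_b$ and $g\in E_a$ with $h\le g$. Otherwise choose them with $l(g)-l(h)$ minimal, so that no edge of $E_a\cup E_b$ lies strictly between them. The midpoint of their labels lies in some $J_v$, and hence $av\le h\le g\le bv$. Since $av\notin E_b$ and $bv\notin E_a$, this is a crossing.

So the edges of $G-e$ in a positive zone $Z$ split into sets $Z_a<Z_b$, with $Z_a$ disjoint from $E_b$ and $Z_b$ disjoint from $E_a$. In a negative zone the same holds with $Z_b<Z_a$. As there is no inversion, there is a real function $\kappa$ that is increasing on each $Z_a$ and each $Z_b$ and satisfies $\kappa(av)=\kappa(bv)$ for all $v\in W$.

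Let $q=\lceil n^{1/4}\rceil$ and give the vertices of $V$ distinct codes in $[q]^4$. For each of the four coordinates we make the following construction on separate new vertices. For all $x,y\in V$ whose values in this coordinate are $\alpha<\beta$, add the image of $G-e$ under the map that sends $a$ to $x$, $b$ to $y$, and any other vertex $u$ to
\[\begin{cases}
u&\text{if }u\in W,\\
(u,\alpha)&\text{if }u\in N(a)\setminus W,\\
(u,\beta)&\text{if }u\in N(b)\setminus W,\\
(u,\alpha,\beta)&\text{otherwise.}
\end{cases}\]
If an edge $f$ lies in no zone, its image gets the key $(l(f),0,0)$. If it lies in a zone $Z$ with left end $z$ and sign $\sigma$, the key is $(z,\sigma\alpha,\kappa(f))$ for $f\in Z_a$ and $(z,\sigma\beta,\kappa(f))$ for $f\in Z_b$. Each image of $G-e$ is then correctly ordered.

We check that no edge gets two different keys. An edge $xv$ with $x\in V$ and $v\in W$ may be the image of $av$ and of $bv$. In both cases its key uses the coordinate of $x$ and the number $\kappa(av)=\kappa(bv)$. Every other edge is the image of a unique $f$, which we may assume to lie in a zone. If $f\in E_a$, then $f\in Z_a$ and $f$ has an end outside $W$, so its image determines $\alpha$. The case $f\in E_b$ is symmetric. If $f\notin E_a\cup E_b$, then it has an end outside $N[a]\cup N[b]$ or joins $N(a)\setminus W$ to $N(b)\setminus W$. Its image then determines both $\alpha$ and $\beta$.

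We have a frame in which the vertices of $V$ have bounded degree, and $A$ has $O(q^2)$ vertices and spans $O(q^2)$ edges.
\end{proof}

\subsection{Infinitely many orders of magnitude}

For $k\ge1$ let $\Gamma_k$ be the join of an edge $ab$ and a path $v_1\dots v_{k+1}$, with the order
\[ab<av_1<v_1v_2<bv_1<\dots<av_k<v_kv_{k+1}<bv_k<av_{k+1}<bv_{k+1}.\]

\begin{thm}\label{hier}
For every $k\ge1$ there are $c,C>0$ such that
\[cn\left(\frac{\log n}{\log\log n}\right)^{k/(k+1)}\le ssat_m(n,\Gamma_k)\le sat_m(n,\Gamma_k)\le Cn(\log n)^{k/(k+1)}.\]
\end{thm}

\begin{proof}
\emph{Lower bound.} Let $H$ be a host graph for $ssat_m$, and put $d=\lceil4|E(H)|/n\rceil$ and $B=\lfloor d^{1/k}\rfloor+1$. We shrink a set $U$, initially the set of the at least $n/2$ vertices of degree at most $d$. As in the proof of the sunflower lemma~\cite{ER}, we collect popular neighbors $w_1,w_2,\dots$.

At time $t=1,2,\dots$ we look for a vertex $w_t\notin\{w_1,\dots,w_{t-1}\}$ adjacent to at least $|U|/(2d)$ vertices of $U$, and stop if there is none. Otherwise we replace $U$ by $U\cap N(w_t)$. Then, with $B^j$ the largest power of $B$ dividing $t$, we \emph{reset} every $w_i$ with $t-B^{j+1}<i\le t$. To reset $w_i$, note that the edges from $w_i$ to $w_1,\dots,w_t$ divide the edge-order into at most $d$ gaps. We keep a largest set of vertices $x\in U$ for which $xw_i$ lies in the same gap.

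The set $U$ stays nonempty, so the number $T$ of completed steps is at most $d<B^k$. The number of resets is at most $\sum_{j<k}(d/B^j)B^{j+1}=kdB$. At the end,
\[|U|\ge\frac n2(2d)^{-d}d^{-kdB}.\]
It suffices to show that $|U|\le2d+2$, since then $\log n=O(d^{1+1/k}\log(2d))$.

Suppose that $|U|>2d+2$ and fix $x\in U$. Fewer than $|U|/2$ vertices of $U$ share with $x$ a neighbor outside $\{w_1,\dots,w_T\}$. So some $y\in U\setminus N[x]$ shares no such neighbor. In a copy of $\Gamma_k-ab$ linking $x$ and $y$, each $v_p$ is therefore mapped to some $w_{i_p}$.

Put $T_j=B^j\lfloor T/B^j\rfloor$, so that $T=T_0\ge T_1\ge\dots\ge T_k=0$. Say that $i$ has \emph{level} $j$ if $T_{j+1}<i\le T_j$. In that case $w_i$ was reset at time $T_j$, because $B^j$ divides $T_j$ and $T_j-B^{j+1}<T_{j+1}$. For $p\le k$, the edge $w_{i_p}w_{i_{p+1}}$ lies between $xw_{i_p}$ and $yw_{i_p}$. If $i_p$ has level $j$, then $i_{p+1}>T_j$, since both $x$ and $y$ survived the reset at time $T_j$. So the levels of $i_1,\dots,i_{k+1}$ strictly decrease. There are only $k$ levels, a contradiction.

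\emph{Upper bound.} Now put $B=\lceil(\frac13\log n)^{1/(k+1)}\rceil$. Give the vertices of an $n$-set $V$ distinct codes, each consisting of three binary arrays indexed by $[B]^{k+1}$. We treat the three arrays separately, on disjoint sets of new vertices. Let $\xi_x$ be the array of $x$ under consideration.

For $t\in[B]^{k+1}$ and $j\in[k+1]$, let $h_j(x,t)$ be the vertex named by the following data:
\begin{itemize}
\item the number $j$ and all coordinates of $t$ except $t_j$;
\item the restriction of $\xi_x$ to the indices $t'$ for which $(t'_1,\dots,t'_{j-1})$ lexicographically precedes $(t_1,\dots,t_{j-1})$.
\end{itemize}
Let $\lambda_j(x,t)$ be the word of $B$ bits read from $\xi_x$ along the line through $t$ in direction $j$. Join $x$ to $h_j(x,t)$ with key $(j,\lambda_j(x,t))$. For $j\le k$, join $h_j(x,t)$ to $h_{j+1}(x,t)$ with key $(j,\mu)$, where $\mu$ consists of the first $t_j-1$ bits of $\lambda_j(x,t)$ followed by the letter $\frac12$. This is well defined, since the two ends determine $t$, and $h_{j+1}(x,t)$ records these bits.

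Let $t$ be the lexicographically first index at which $\xi_x$ and $\xi_y$ differ, with $\xi_x(t)=0$. Then $h_j(x,t)=h_j(y,t)$ for every $j$, and the words $\lambda_j(x,t)$ and $\lambda_j(y,t)$ first differ at position $t_j$. Hence $a\mapsto x$, $b\mapsto y$, $v_j\mapsto h_j(x,t)$ is a copy of $\Gamma_k-ab$. We obtain an $ab$-frame with $|A|\le3(k+1)B^k2^{B^{k+1}}=n^{1/3+o(1)}$, in which every vertex of $V$ has degree $3(k+1)B^k$. It is $3$-colorable: use one color for $V$ and color $A$ by the parity of $j$. So it is $\Gamma_k$-free.

Below all its edges add $B_{ab}(A,V)$, whose new vertices form a path $u_1\dots u_{k+1}$. Suppose that this creates a copy of $\Gamma_k$, and let $S\ne\emptyset$ be the set of vertices of $\Gamma_k$ mapped to the path. The edges meeting $S$ form an initial segment of $\Gamma_k$. So $a$ or $b$ is in $S$, and then every edge except possibly $bv_{k+1}$ meets $S$. If $k\ge2$, then $S$ contains three vertices of the clique $\{a,b,v_1,v_2\}$, which is impossible in a path. If $k=1$, then $S=\{a,v_1\}$, and $ab<av_1$ forces $a\mapsto u_1$ and $v_1\mapsto u_2$. All edges at $u_1$ precede those from $u_2$ to $A\cup V$, which contradicts $v_1v_2<av_2$.

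Finally, delete vertices of $V$ until $n$ vertices remain, and greedily add edges with minimal label. Every added edge lies inside $A$ or meets some $u_i$. The resulting host graph has $O(nB^k)$ edges.
\end{proof}

\section{Open questions}

The conjecture of Bo\v skovi\'c and Keszegh that $sat_e(n,G)=O(n\log n)$ remains open for graphs having an independent cut with nonempty boundary. We have no general subquadratic bound for these. By Claim \ref{family}, a proof has to use that only one graph is forbidden.

For $sat_m$, the largest possible order of magnitude is now known up to a factor of $\log\log n$.

\begin{prob}
Is $sat_m(n,G)=O(n\log n/\log\log n)$ for every edge-ordered graph $G$?
\end{prob}

By Theorems \ref{ssat} and \ref{char}, if $ssat_m(n,G)=n(\log n)^{\gamma+o(1)}$, then $\gamma=0$ or $\frac12\le\gamma\le1$. We have seen that $\gamma=1$ and all $\gamma=k/(k+1)$ occur.

\begin{prob}
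Does any other exponent $\gamma$ occur?
\end{prob}

\end{document}
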